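\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Scattered subspaces and their scalar multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be an $\F_q$-subspace spanning an $r$-dimensional $\F_{q^n}$-vector space. It is $h$-scattered if no $h$-dimensional $\F_{q^n}$-subspace contains $h+1$ vectors of $U$ which are independent over $\F_q$. Csajb\'ok, Marino, Polverino and Zullo proved that such a subspace defines a subgeometry or has dimension at most $rn/(h+1)$. They also proved that if this bound is attained, then the intersections of $U$ with hyperplanes have dimension between $rn/(h+1)-n$ and $rn/(h+1)-n+h$.

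In this note we prove both theorems in a few lines, using only linear algebra. Each is obtained by counting how many scalar multiples of $U$ fit into an $\F_q$-subspace: the whole space for the first theorem, and a subspace of codimension one for the second.
\end{abstract}

\section{Introduction}

Throughout, $V=V(r,q^n)$ is a vector space of dimension $r$ over $\F_{q^n}$, and hence of dimension $rn$ over $\F_q$. A \emph{hyperplane} of $V$ is an $\F_{q^n}$-subspace of dimension $r-1$. The one-dimensional $\F_{q^n}$-subspaces of $V$ are the elements of the \emph{Desarguesian spread}, and an $\F_q$-subspace is \emph{scattered} if its intersection with each of them has $\F_q$-dimension $0$ or $1$. Blokhuis and Lavrauw \cite{BL} bounded the dimension of a scattered subspace by $rn/2$, and found the intersections with hyperplanes in the extremal case. The following notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CsMPZ}.

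\begin{definition}
Let $1\leq h\leq r-1$. An $\F_q$-subspace $U$ of $V$ with $\la U\ra_{\F_{q^n}}=V$ is $h$-scattered if $\dim_{\F_q}(U\cap T)\leq h$ for every $\F_{q^n}$-subspace $T$ of dimension $h$.
\end{definition}

There are two main results on these subspaces in \cite{CsMPZ}. By \cite[Theorem 2.3]{CsMPZ}, an $h$-scattered subspace $U$ defines a subgeometry or satisfies
\begin{equation}\label{eq:bound}
\dim_{\F_q}U\leq \frac{rn}{h+1}.
\end{equation}
By \cite[Theorem 2.7]{CsMPZ}, equality in \eqref{eq:bound} forces
\begin{equation}\label{eq:inter}
\frac{rn}{h+1}-n\leq \dim_{\F_q}(U\cap H)\leq \frac{rn}{h+1}-n+h
\end{equation}
for every hyperplane $H$. The original proof of \eqref{eq:bound} treats $h=1$, $h=r-1$ and $1<h<r-1$ separately. The original proof of \eqref{eq:inter} evaluates a triple sum of Gaussian binomial coefficients by means of Carlitz inversion and the $q$-binomial theorem.

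Shorter proofs came from rank distance codes, whose connection with $h$-scattered subspaces was developed in \cite{ShVdV,ZZ,MNT}. Marino, Neri and Trombetti \cite[Corollary 4.4]{MNT} deduced \eqref{eq:bound} from the Singleton-like bound. A concise form of this approach is in Giannoni and Neri \cite[Section 2]{GN}. There $U$ is translated into a code without words of small rank, and this code is shown to be MRD when \eqref{eq:bound} is attained. Delsarte's theorem \cite{Delsarte} that the dual of an MRD-code is MRD then gives a statement equivalent to \eqref{eq:inter}.

The closest work to ours is that of Giannoni \cite[Lemma 2.1]{G}. For $n\geq h+1$ he showed that the multiples of $U$ by $h+1$ scalars which are independent over $\F_q$ form a direct sum, and he deduced \eqref{eq:bound}. His proof regroups a linear relation so that the scalars and the vectors both become independent, and then extends the vectors to $h+1$ independent ones.

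In this note we use the same direct sum, and we claim no novelty for it. We verify it without any regrouping, by placing the vectors of a relation in a subgeometry, where the assertion can be read off from the coordinates, cf.\ Lemma \ref{lem:direct}. This gives \eqref{eq:bound} together with the subgeometry alternative, for all $n$, $r$ and $h$, cf.\ Theorem \ref{thm:bound}. We then show that \eqref{eq:inter} is the same dimension count, carried out in an $\F_q$-subspace of codimension one containing $H$, cf.\ Theorem \ref{thm:inter}. For \eqref{eq:bound} alone the saving over \cite{G} is modest: one step disappears and the case $n\leq h$ is included. The larger saving is in \eqref{eq:inter}, where a system of at most $n$ linear equations replaces the $q$-binomial identities of \cite{CsMPZ}, or the passage to a code and its dual. None of the results quoted above is used in the proofs.

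\section{\texorpdfstring{The dimension of an $h$-scattered subspace}{The dimension of an h-scattered subspace}}

For $a\in\F_{q^n}^*$, the $\F_q$-subspace $aU=\{a{\bf u} : {\bf u}\in U\}$ has the same dimension as $U$. Everything will follow from the next lemma, cf.\ \cite[Lemma 2.1]{G}.

\begin{lemma}\label{lem:direct}
Let $U$ be $h$-scattered in $V$, and let $a_1,\ldots,a_m\in\F_{q^n}$ be linearly independent over $\F_q$, where $m\leq h+1$. Then the sum $a_1U+\ldots+a_mU$ is direct, so its dimension over $\F_q$ is $m\dim_{\F_q}U$.
\end{lemma}

\begin{proof}
Suppose that $a_1{\bf u}_1+\ldots+a_m{\bf u}_m={\bf 0}$ with ${\bf u}_i\in U$. Since $\dim_{\F_q}U\geq r\geq h+1$, the ${\bf u}_i$ lie in an $(h+1)$-dimensional $\F_q$-subspace $S$ of $U$. No $h$-dimensional $\F_{q^n}$-subspace contains $S$, so an $\F_q$-basis of $S$ is independent over $\F_{q^n}$. In this basis the ${\bf u}_i$ have coordinates in $\F_q$, and each coordinate of our equation is an $\F_q$-linear relation among $a_1,\ldots,a_m$. These relations are trivial, so every ${\bf u}_i$ is zero.
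\end{proof}

We can now prove \cite[Theorem 2.3]{CsMPZ}, whose case $h=1$ goes back to \cite{BL}.

\begin{theorem}\label{thm:bound}
An $h$-scattered $\F_q$-subspace $U$ of $V=V(r,q^n)$, of dimension $k$, satisfies at least one of the following:
\begin{itemize}
\item $k\leq rn/(h+1)$;
\item $k=r$, and $U$ is an $(r-1)$-scattered subspace defining a subgeometry of $\PG(V,\F_{q^n})$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:direct} with $m=\min\{h+1,n\}$ gives $mk\leq\dim_{\F_q}V=rn$. If $m=h+1$, this is the first alternative. If $m=n$, it says $k\leq r$. As $U$ spans $V$, an $\F_q$-basis of $U$ is then an $\F_{q^n}$-basis of $V$, so $k=r$ and $U$ defines a subgeometry. No hyperplane contains $U$, so each meets it in dimension at most $r-1$.
\end{proof}

The subspaces attaining \eqref{eq:bound} are the subject of \cite[Theorem 2.7]{CsMPZ}, stated next and proved in Section \ref{sec:inter}. For $h=1$ it is part of \cite[Theorem 4.2]{BL}.

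\begin{theorem}\label{thm:inter}
Suppose that $U$ is an $h$-scattered $\F_q$-subspace of $V=V(r,q^n)$ whose dimension is $k=rn/(h+1)$. Then every hyperplane $H$ of $V$ satisfies
\[k-n\leq \dim_{\F_q}(U\cap H)\leq k-n+h.\]
\end{theorem}

\section{\texorpdfstring{Intersections of $h$-scattered subspaces with hyperplanes}{Intersections of h-scattered subspaces with hyperplanes}}
\label{sec:inter}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:inter}}{Proof of the intersection theorem}}

Write $U=(U\cap H)\oplus\la{\bf w}_1,\ldots,{\bf w}_d\ra_{\F_q}$, where $d=k-\dim_{\F_q}(U\cap H)$. We have to show that $n-h\leq d\leq n$. The upper bound holds because $H$ has codimension $n$ over $\F_q$.

Choose a non-zero $\F_q$-linear form $\varphi\colon V\to\F_q$ vanishing on $H$. The $d$ equations
\[\varphi(a{\bf w}_1)=\ldots=\varphi(a{\bf w}_d)=0\]
are $\F_q$-linear in the unknown $a\in\F_{q^n}$, so they have at least $n-d$ independent solutions. Since $aH\subseteq H$, every solution satisfies $aU\subseteq\ker\varphi$. If $n-d\geq h+1$, then Lemma \ref{lem:direct} gives
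\[rn-1=\dim_{\F_q}\ker\varphi\geq(h+1)k=rn,\]
which is absurd. Hence $d\geq n-h$. \qed

\begin{remark}
Both proofs hold as written for any field extension of finite degree $n$, separable or not. For the bound \eqref{eq:bound} over general fields see also \cite[Section 2]{NZ}.
\end{remark}

\begin{remark}
The argument has a counterpart for codes. Let the columns of an $r\times k$ matrix $G$ be an $\F_q$-basis of $U$, and let $n\geq h+1$. Lemma \ref{lem:direct} says that $\ker G$ has no non-zero vector of rank at most $h+1$, as in \cite[Lemma 2.2]{GN}, and Theorem \ref{thm:bound} corresponds to the Singleton-like bound for $\ker G$. Theorem \ref{thm:inter} says that the row space of $G$ has minimum rank distance at least $n-h$. The idea of applying a linear form to a direct sum decomposition is akin to the elementary treatments of MRD duality in \cite{R} and \cite[Theorem 26]{GR}. Working inside $V$ makes it unnecessary to introduce either code, or to compare the vector and matrix dualities.
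\end{remark}

\subsection{Double counting}

The proofs are complete at this point. We finish by showing that Lemma \ref{lem:direct} also explains the identity on which the original proof of Theorem \ref{thm:inter} rests. The next formula is an instance of the MacWilliams identities for the rank metric \cite{Delsarte,R}, and can be proved directly.

\begin{proposition}\label{prop:count}
Let $U$ be an $h$-scattered subspace of $V$ of dimension $k$. For $i\geq0$, let $t_i$ be the number of hyperplanes $H$ with $\dim_{\F_q}(U\cap H)=k-n+i$. Then, for $0\leq m\leq\min\{h+1,n\}$,
\begin{equation}\label{eq:count}
(q^n-1)\sum_{i\geq 0} t_i\prod_{j=0}^{m-1}(q^i-q^j)=(q^{rn-mk}-1)\prod_{j=0}^{m-1}(q^n-q^j).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Tr$ be the trace from $\F_{q^n}$ to $\F_q$. We count the tuples $(f,a_1,\ldots,a_m)$ in which $f$ is a non-zero $\F_{q^n}$-linear form on $V$, the scalars $a_1,\ldots,a_m$ are independent over $\F_q$, and $\Tr\circ f$ vanishes on $a_1U+\ldots+a_mU$.

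Fix $f$, and put $H=\ker f$. The scalars must lie in the orthogonal complement of $f(U)$ with respect to $(x,y)\mapsto\Tr(xy)$, which has dimension $n-k+\dim_{\F_q}(U\cap H)$. Each hyperplane is the kernel of $q^n-1$ forms, so we obtain the left-hand side.

Now fix the scalars. The map $f\mapsto\Tr\circ f$ is a bijection from the $\F_{q^n}$-linear forms on $V$ to the $\F_q$-linear ones, since it is injective and both sets have $q^{rn}$ elements. By Lemma \ref{lem:direct} there are $q^{rn-mk}-1$ choices for $f$, and we obtain the right-hand side.
\end{proof}

Suppose that $k=rn/(h+1)$, so that $n\geq h+1$ because $k\geq r$. For $m=h+1$, the left-hand side of \eqref{eq:count} multiplied by $q^{(h+1)(k-n)}$ is the sum called $A$ in \cite[Section 5]{CsMPZ}, and the right-hand side is zero. This is the identity $A=0$ established there. The equations for $m=h,h-1,\ldots,0$ then determine $t_h,t_{h-1},\ldots,t_0$ in turn. These numbers were found for general $h$ by Zini and Zullo \cite{ZZ}.

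\end{document}
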